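\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Msf}{M_6^4}
\newcommand{\Mft}{M_5^3}
\newcommand{\Mfs}{M_4^2}
\newcommand{\de}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf The exact critical tension of the Cascading DGP model\\ at finite thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two different values have been proposed for the tension which removes the ghost of the 6D Cascading DGP model, both derived for a thin codimension-2 brane. We study the linear problem for a ribbon brane of finite thickness, at all momenta and without any decoupling limit. The ribbon may be rigid or elastic, and may carry extrinsic curvature couplings. We show that the number of ghosts is the number of negative directions of an explicit quadratic form. For every thickness and every distribution of the tension we then obtain, in closed form, the necessary and sufficient condition for a ghost-free ribbon of this class to exist, and we construct ribbons which attain the bound. The resulting critical tension tends to the value of Sbis\`a and Koyama as the thickness $l$ goes to zero. The minimal ribbon, which carries only tension and a 4D Einstein--Hilbert term, does not attain it. That ribbon is ghost-free if and only if the larger bound of de Rham, Khoury and Tolley holds pointwise, up to an explicit correction. Between the two published tensions, a sufficiently thin minimal ribbon has infinitely many tachyonic ghosts, whose growth rates scale as $l^{-1/2}$ and which are therefore lost in the thin limit.
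\end{abstract}

\section{Introduction}

Gravity induced on a brane in an infinite bulk \cite{DGP} is one of the few known ways to weaken gravity at large distances. In codimension two the idea is especially attractive, because vacuum energy on the brane opens a deficit angle and leaves the brane flat. However, the simplest codimension-2 model has a tachyonic ghost \cite{DR}, and its thin limit is ambiguous \cite{GT}. The Cascading DGP model \cite{Cascading} places the 4D brane inside a 5D brane which has its own induced gravity term. A decoupling limit then indicates that the ghost disappears when the tension $\lambda$ of the 4D brane is large enough.

Beyond that limit there are two answers. In terms of $m_5=\Mft/\Mfs$ and $m_6=\Msf/\Mft$, de Rham, Khoury and Tolley \cite{dRKT} and Sbis\`a and Koyama \cite{SK} found respectively
\begin{equation}\label{two}
\lambda_d=\frac83\,m_6^2\Mfs ,\qquad\qquad
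\lambda_c=4\Msf\arctan\Big(\frac{2m_6}{3m_5}\Big)<\lambda_d .
\end{equation}
The tension cannot reach $2\pi\Msf$, so the first value excludes the models with $m_6\gg m_5$, while the second does not. The value $\lambda_c$ was obtained by describing the 4D brane as a ribbon inside the 5D one \cite{Nested}, sending its thickness to zero under an ansatz on the convergence of the fields, and reading off the sign of a kinetic term in a further ``4D limit''. The thin limit was later extended to the non-linear equations \cite{Sbisa}. These works do not determine whether a ribbon with $\lambda>\lambda_c$ is actually stable. Finite thickness has been treated for other geometries. Suitable smoothings can remove the ghost without tension \cite{KPR,dRHKT}, and Eglseer, Niedermann and Schneider \cite{ENS} found the exact stability condition for axisymmetric perturbations of a stabilized ring in the non-cascading model.

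In this paper we solve the stability problem for the ribbon. We keep its half-width $l$ finite and give it an action, so that its internal stresses are determined. Let $S=\lambda/4\Msf$. In the plane of the extra dimensions the ribbon is a convex arc of length $2l$. Let $2Y_+$ be the length of its chord and $\cA$ the area between arc and chord. Our main result is that, in the class of ribbons defined in section \ref{sec:setup}, one with this shape and no ghost exists \emph{if and only if}
\begin{equation}\label{main}
\boxed{\;\Mfs\le M_*^2\equiv\frac{3\Mft}{2m_6}\tan S+2\Mft\Big(\frac{3Y_+}{\cos S}-l\Big)+6\Msf\big(Y_+^2\tan S-\cA\big).\;}
\end{equation}
For $l\to0$ this becomes $\lambda\ge\lambda_c$. The ribbons which attain the bound have couplings that are absent in \cite{SK}, and some such addition is necessary: we prove that the ribbon used there has infinitely many ghosts whenever $\lambda<\lambda_d(1-4m_5l)$.

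Section \ref{sec:setup} defines the ribbons. In section \ref{sec:pert} we reduce their perturbations to a master system and count the ghosts. In section \ref{sec:crit} we prove (\ref{main}), treat the minimal ribbon and explain the origin of the two values (\ref{two}). We conclude in section \ref{sec:concl}. The appendices deal with the tensor and vector sectors and with the growth rates.

\textbf{Conventions}: The signature is mostly plus. Indices $a,b$ run over the 5D brane, $\mu,\nu$ over the four ordinary dimensions and $i,j$ over the two extra ones. The masses are normalized as in the field equations of \cite{SK}, and the result of \cite{dRKT} has been converted accordingly in (\ref{two}). We write $q=-p^2$ for the eigenvalue of $\Box_4$, and
\begin{equation}
M\equiv2\Msf,\qquad r\equiv\frac{3}{4m_6},\qquad\text{so that}\quad Mr=\tfrac32\Mft .
\end{equation}

\section{Ribbon realizations of the Cascading DGP model}\label{sec:setup}

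\subsection{The set-up}

The bulk consists of two mirror copies of a Ricci-flat region, glued along a thin codimension-1 brane. We work in one copy. With $n$ the unit normal pointing into it and $k_{ab}=\nabla_an_b$, the junction conditions are
\begin{equation}\label{israel}
\Mft\,G_{ab}-M\,(k_{ab}-k\,g_{ab})=T_{ab},
\end{equation}
where $g_{ab}$ is the induced metric and $G_{ab}$ its Einstein tensor.

The source is a ribbon made of 4D sheets, labelled by a scalar $\sigma\in[-l,l]$. Each sheet has a metric $\gamma_{\mu\nu}$, a Ricci scalar $R$ and an extrinsic curvature $\Theta_{\mu\nu}$ inside the 5D brane, with trace $\Theta$. The proper distance between neighbouring sheets is $(1+e)\,d\sigma$, so $e=|\nabla\sigma|^{-1}-1$ is the strain. We take the action
\begin{multline}\label{action}
I_{\rm rib}=\int_{-l}^{l}\!d\sigma\!\int\! d^4x\,\sqrt{-\gamma}\,\Big[-\lambda f_1+\frac{\Mfs}{2}f_2R-\frac B2e^2\\
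+\frac{\Mft}{2}(a-1)\big(eR+\Theta^2-\Theta_{\mu\nu}\Theta^{\mu\nu}\big)+M\beta\,e\,\Theta\Big].
\end{multline}
The coefficients are smooth functions of $\sigma$ on $[-l,l]$. The function $\beta$ is odd and the others are even. The localizing functions $f_1$ and $f_2$ have unit integral, with $f_2\ge0$ and with $f_1>0$ in the open interval. We require $a>0$, and $a=1$, $\beta=0$ at the edges. Outside the ribbon we set $a=1$ and $f_1=f_2=\beta=B=0$.

The operators in (\ref{action}) are familiar from scalar-tensor theories in unitary gauge \cite{GLPV}, here with a spacelike gradient. The last one is the kinetic braiding of \cite{DPSV}. We use the following names.
\begin{itemize}
\item The ribbon is \emph{elastic} if $B>0$ on $[-l,l]$.
\item It is \emph{rigid} if $-Be^2/2$ is replaced by $Pe$, with $P$ a Lagrange multiplier.
\item It is \emph{minimal} if $a\equiv1$ and $\beta\equiv0$.
\end{itemize}
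In \cite{SK} the tension and the 4D Einstein tensor are distributed with fixed profiles in Gaussian normal coordinates, so the sheets stay at fixed proper distances. This is the rigid minimal ribbon. The multiplier $P$ supplies the normal stress, which is not specified pointwise in \cite{SK}.

Matter is described by a small source $\tau_{\mu\nu}(x,\sigma)$ which is tangent to the sheets and conserved on each of them, $\de^\mu\tau_{\mu\nu}=0$. Its trace is $\tau$.

\subsection{Pure tension solutions}

The flat solutions of \cite{Nested} solve (\ref{israel}) for every ribbon, because the terms of (\ref{action}) other than the tension give no stress on them. The bulk is 4D Minkowski space times a convex region $\Omega$ of the Euclidean plane. The boundary $\Gamma$ of $\Omega$ is a curve $X(\xi)=(Z(\xi),Y(\xi))$ parametrized by arclength, and the ribbon occupies $\cR=[-l,l]$, with $\sigma=\xi$. Denoting $\de_\xi$ by a prime, we have
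\begin{equation}
v\equiv X'=(\sin s,\cos s),\qquad n=(\cos s,-\sin s),\qquad s'=\kappa\equiv\frac{\lambda f_1}{M},\qquad s(0)=0 .
\end{equation}
Thus $v'=\kappa n$, $n'=-\kappa v$ and $s(\pm l)=\pm S$. We assume $0<S<\pi/2$, and we put the origin at the midpoint of the chord, so that $X(\pm l)=(0,\pm Y_+)$.

Three combinations of the coefficients will occur repeatedly:
\begin{equation}\label{comb}
\Lambda=r\kappa a+\tfrac32,\qquad \alpha=ra'+\beta\Lambda,\qquad \Delta=\kappa(1+\beta^2)+\beta' .
\end{equation}
As part of the definition of a ribbon we require that $\Delta>0$ for $|\xi|<l$ and that $\alpha^2/\Delta$ is bounded. The first condition says that the compression waves of the ribbon have no gradient instability (see below (\ref{psieq})). Both hold automatically for minimal ribbons. From now on ``ribbon'' means an elastic or rigid ribbon with these properties.

\section{Perturbations at finite thickness}\label{sec:pert}

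We use the 4D scalar-vector-tensor decomposition, which is valid for $q\neq0$. This suffices to compute the exchange amplitude. It also covers every exponentially growing perturbation, since a real spatial momentum and a non-real frequency give $q\notin[0,\infty)$. No parity in $\xi$ is imposed on the perturbations. The tensor and vector sectors are healthy for every ribbon (appendix \ref{app:tv}), so here we consider the scalars.

\subsection{The bulk equations and the junction conditions}

We fix the gauge completely by $h_{\mu\nu}=\Pi\,\eta_{\mu\nu}$ and $h_{\mu i}=0$. The field $\Pi$ is the master variable called $\pi$ in \cite{SK}. The linearized Ricci tensor vanishes if and only if
\[
\Box_6\Pi=0,\qquad h_{ii}=-2\Pi,\qquad \de_jh_{ij}=\de_i\Pi,\qquad \Box_6h_{ij}=0 .
\]
The linearized Einstein tensor of a 2D metric vanishes identically, and this turns the middle two equations into $\de_k\de_kh_{ij}=4\de_i\de_j\Pi+3q\Pi\,\delta_{ij}$. We recover the bulk solution of \cite{Nested},
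\begin{equation}\label{bulk}
\Box_6\Pi=0,\qquad h_{ij}=-3\Pi\,\delta_{ij}-\frac4q\,\de_i\de_j\Pi .
\end{equation}

Let the codimension-1 brane be displaced by $\zeta n$, and let the sheet $\sigma$ lie at $\xi=\sigma+u$. The induced metric is $(1+\Phi)d\xi^2+(1+\Pi)\eta_{\mu\nu}dx^\mu dx^\nu$, where $\Phi=h_{vv}-2\kappa\zeta$ and the subscripts $v,n$ denote contraction with these vectors. To first order,
\begin{gather}
k_{\mu\nu}=\tfrac12\de_n\Pi\,\eta_{\mu\nu}-\de_\mu\de_\nu\zeta,\qquad k_{\xi\mu}=-\de_\mu\big(\zeta'+\tfrac12h_{nv}\big),\nonumber\\
G_{\xi\xi}=\tfrac32q\Pi,\qquad G_{\xi\mu}=-\tfrac32\de_\mu\Pi',\qquad G_{\mu\nu}=-\de_\mu\de_\nu\big(\Pi+\tfrac12\Phi\big)+\dots,\\
e=u'+\tfrac12\Phi,\qquad \Theta_{\mu\nu}=\tfrac12\Pi'\eta_{\mu\nu}-\de_\mu\de_\nu u,\qquad R=-3q\Pi .\nonumber
\end{gather}
Here and in the next equation the dots are terms proportional to the 4D metric.

Put $D=\Mft(a-1)$ and let $\perp$ denote the direction normal to the sheets. Varying (\ref{action}) with respect to the lapse, shift and metric of the sheets, and adding the matter, gives
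\begin{equation}\label{stress}
\begin{aligned}
T_{\perp\perp}&=\tfrac12DR+M\beta\,\Theta-Be,\\
T_{\perp\mu}&=D\,\de^\nu(\Theta\,\eta_{\mu\nu}-\Theta_{\mu\nu})+M\beta\,\de_\mu e,\\
T_{\mu\nu}&=-\Mfs f_2\,G_{\mu\nu}[\gamma]+D\,\de_\mu\de_\nu e+(D\,\Theta_{\mu\nu})'+\tau_{\mu\nu}+\dots
\end{aligned}
\end{equation}
Since the sheets are tilted, $T_{\xi\mu}=T_{\perp\mu}-M\kappa\,\de_\mu u$. By conservation, the coefficient of $\de_\mu\de_\nu$ in $\tau_{\mu\nu}$ is $-\tau/3q$. The $\xi\xi$, $\xi\mu$ and $\de_\mu\de_\nu$ parts of (\ref{israel}) are therefore
\begin{align}
\tfrac32\Mft a\,q\Pi+M(2\de_n\Pi-q\zeta)&=M\beta\,\Theta-Be,\label{j1}\\
M\big(\zeta'+\tfrac12h_{nv}+\kappa u\big)&=\tfrac32\Mft a\,\Pi'+M\beta e,\label{j2}\\
M\zeta-\Mft\big(\Pi+\tfrac12a\Phi-a'u\big)-\Mfs f_2\Pi&=-\tau/3q .\label{j3}
\end{align}
For a rigid ribbon, $e=0$ and $-Be$ is replaced by $P$.

No other equation is needed. The difference of the two sides of (\ref{israel}) vanishes on the background. The $\mu$ component of its divergence vanishes identically, by the Bianchi and Codazzi identities and the covariance of (\ref{action}). Hence the $\eta_{\mu\nu}$ part of (\ref{israel}) follows from (\ref{j2}) and (\ref{j3}). The $\xi$ component of the divergence then gives the equation of $\sigma$.

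\subsection{The master equations}

As in \cite{dRKT}, it is useful to shift the two displacements:
\begin{equation}
z=\zeta-\frac2q\,\de_n\Pi,\qquad \omega=u-\frac2q\,\Pi' .
\end{equation}
On $\Gamma$ we have $v^iv^j\de_i\de_j\Pi=\Pi''-\kappa\,\de_n\Pi$ and $n^iv^j\de_i\de_j\Pi=(\de_n\Pi)'+\kappa\Pi'$. It follows from (\ref{bulk}) that $\frac12\Phi=-\frac32\Pi-2\Pi''/q-\kappa z$. Also $\Theta=-q\omega$. The strain and equations (\ref{j1})--(\ref{j3}) become
\begin{gather}
e=\omega'-\kappa z-\tfrac32\Pi,\label{e1}\\
Mq\,\psi=-Be,\qquad \psi\equiv ra\Pi-z+\beta\omega,\label{e2}\\
z'+\kappa\omega=ra\,\Pi'+\beta e,\label{e3}\\
M\de_n\Pi+\Mft(a\Pi')'+q\,\mathcal Q=-\frac\tau6,\label{e4}
\end{gather}
where
\begin{equation}\label{Q}
\mathcal Q=\Big[\frac{\Mft}4(3a-2)-\frac{\Mfs}2f_2\Big]\Pi+\frac M3\big(\Lambda z+ra'\omega\big).
\end{equation}
Outside the ribbon (\ref{e2}) gives $z=r\Pi$, so $\mathcal Q=\Mft\Pi$ and (\ref{e4}) is the usual DGP boundary condition. Equation (\ref{e3}) makes $z$ continuous across the edges. Therefore
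\begin{equation}
\psi(\pm l)=0 .
\end{equation}

Inside the ribbon we substitute $z=ra\Pi+\beta\omega-\psi$, and we define $\cD=\de_\xi+\kappa\beta$ and $\cD^\dagger=-\de_\xi+\kappa\beta$. When (\ref{e1}) is used in (\ref{e3}), the terms in $\Pi'$ and $\omega'$ cancel and leave
\begin{equation}\label{om}
\Delta\,\omega=\cD\psi-\alpha\Pi .
\end{equation}
Equation (\ref{e1}) reads $e=-\cD^\dagger\omega+\kappa\psi-\Lambda\Pi$, that is
\begin{equation}\label{psieq}
L\psi=J\Pi-e,\qquad L\equiv\cD^\dagger\Delta^{-1}\cD-\kappa,\qquad J\Pi\equiv\cD^\dagger\Big(\frac{\alpha\Pi}{\Delta}\Big)-\Lambda\Pi .
\end{equation}
At $\Pi=0$, equations (\ref{e2}) and (\ref{psieq}) describe compression waves, with $q\simeq Bk_\xi^2/M\Delta$ at large wavenumber $k_\xi$. This is the reason for requiring $\Delta>0$. Finally, $\Lambda z+ra'\omega=ra\Lambda\Pi+\alpha\omega-\Lambda\psi$, so that
\begin{gather}
\mathcal Q=W\Pi+\frac M3J^\dagger\psi,\qquad J^\dagger\psi=\frac{\alpha}{\Delta}\cD\psi-\Lambda\psi,\label{Q2}\\
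W=\frac{\Mft}{2}(3a-1)+\frac M3\Big(r^2\kappa a^2-\frac{\alpha^2}{\Delta}\Big)-\frac{\Mfs}{2}f_2 .\label{W}
\end{gather}
The function $W$ is bounded. We extend it by $W=\Mft$ outside the ribbon.

The operator $L$ is positive. To see this, write $\beta=\tan\theta$ with $|\theta|<\pi/2$, and put $\varphi=s+\theta$. Then $\Delta=\varphi'/\cos^2\theta$, so $\varphi$ increases from $-S$ to $S$. With $\Psi=\psi\cos\theta$ we have $\cD\psi=(\Psi'+\varphi'\Psi\tan\theta)/\cos\theta$, and one integration by parts gives
\begin{equation}\label{Lpos}
\langle\psi,L\psi\rangle=\int_{-S}^{S}\!d\varphi\,\big[(\de_\varphi\Psi)^2-\Psi^2\big]\ \ge\ \Big(1-\frac{4S^2}{\pi^2}\Big)\int_{-S}^S\!d\varphi\,(\de_\varphi\Psi)^2 .
\end{equation}
The last step is Wirtinger's inequality, and the prefactor is positive exactly when the deficit angle is less than $2\pi$. Let $\cV$ be the space of the $\psi$ with $\Psi\in H^1_0(-S,S)$. Then $L:\cV\to\cV^*$ has a bounded positive inverse, $\cV$ embeds compactly in $L^2(\cR)$, and $J:L^2(\cR)\to\cV^*$ is bounded.

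We can now eliminate $\psi=L^{-1}(J\Pi-e)$. Define
\begin{align}
\cE&=M\int_\Omega|\nabla\Pi|^2+\Mft\int_\Gamma a\,\Pi'^2+\frac13\int_\cR Be^2,\label{E}\\
\cN&=M\int_\Omega\Pi^2+\int_\Gamma W\,\Pi^2+\frac M3\big\langle J\Pi-e,\,L^{-1}(J\Pi-e)\big\rangle ,\label{N}
\end{align}
with $e=0$ in the rigid case. The remaining equations (\ref{bulk}), (\ref{e2}) and (\ref{e4}) are the stationarity conditions of
\begin{equation}\label{red}
-\frac32\big(\cE+p^2\cN\big)+\frac12\int_\cR\tau\,\Pi .
\end{equation}
For a rigid ribbon (\ref{e2}) only determines $P$. The normalization of (\ref{red}) is fixed by the matter coupling $\frac12h_{\mu\nu}\tau^{\mu\nu}$. All the steps are reversible, so (\ref{red}) is equivalent to the scalar sector at $q\ne0$.

\subsection{The exchange amplitude and the number of ghosts}\label{sec:count}

The scalar part of the exchange amplitude $\int_\cR\tau^{\mu\nu*}h_{\mu\nu}$ is $\frac16\langle\tau,G_S\,\tau\rangle$, where $G_S=(\cE+p^2\cN)^{-1}$. As in \cite{DR,dRKT,ENS}, by a ghost we mean a contribution with negative residue to the amplitude between conserved sources.

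We work on the space of pairs $(\Pi,e)$ with $\Pi\in H^1(\Omega)$, $\Pi|_\Gamma\in H^1(\Gamma)$ and $e\in L^2(\cR)$. Let $V=\max(\Mft-W,0)$, which is bounded and supported in $\cR$. For every $p_0>0$,
\[
p_0^2\int_\cR V\,\Pi^2\le p_0^2\,\|V\|_{L^1}\sup_\Gamma\Pi^2\le\frac{p_0}2\,\|V\|_{L^1}\int_\Gamma\big(\Pi'^2+p_0^2\Pi^2\big).
\]
Hence, if $p_0\|V\|_{L^1}\le\Mft\min a$, the form $\cE+p_0^2\cN$ is an equivalent scalar product on this space. With respect to it $\cN$ is represented by a bounded self-adjoint operator $\mathsf T$, and $\cE+p^2\cN$ by $1+(p^2-p_0^2)\mathsf T$. This operator has three properties.
\begin{enumerate}
\item Since $\cE>0$ on non-zero fields, $\mathsf T\le p_0^{-2}$, and $p_0^{-2}$ is not an eigenvalue.
\item The form $\cN+\int V\Pi^2$ is non-negative, and $\int V\Pi^2$ is compact by Rellich's theorem. So the negative spectrum of $\mathsf T$ consists of eigenvalues $t_n$ of finite multiplicity, which can accumulate only at zero. Their number is the \emph{index} of $\cN$, the maximal dimension of a subspace on which $\cN$ is negative definite.
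\item Vectors in the kernel of $\mathsf T$ have $\Pi=0$, as one sees by testing in the interior of $\Omega$. They do not couple to $\tau$.
\end{enumerate}
A spectral value $t\neq0$ contributes to $G_S$ a positive multiple of
\[
\frac1{1+(p^2-p_0^2)t}=\frac{1/t}{p^2+m^2},\qquad m^2=\frac1t-p_0^2 .
\]
The spectral theorem therefore gives, for any $\tau\in L^2(\cR)$,
\begin{equation}\label{KL}
\langle\tau,G_S\,\tau\rangle=\int_0^\infty\frac{d\rho(m^2)}{p^2+m^2}-\sum_n\frac{c_n}{p^2-p_n^2},\qquad p_n^2=p_0^2+\frac1{|t_n|},
\end{equation}
with $c_n\ge0$ and with $d\rho$ a positive measure which has no atom at $m=0$. An eigenvector with $t_n<0$ has $\cN<0$, so $\Pi$ cannot vanish identically on $\cR$. Thus $c_n>0$ for some source. This proves the following statement.

\medskip\noindent\textbf{Result 1.} \emph{The number of ghosts of a ribbon is the index of $\cN$. Every ghost is a tachyon, which grows as $\exp\big(x^0\sqrt{p_n^2-|\mathbf p|^2}\big)$ for spatial momenta $|\mathbf p|<p_n$. If $\cN\ge0$, the amplitude has a positive K\"all\'en--Lehmann representation and no normalizable mode grows exponentially.}
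\medskip

Since $\cN$ contains no bulk derivatives, data given on $\cR$ can be cut off in an arbitrarily thin layer, at an arbitrarily small cost in $\cN$. The index of $\cN$ is therefore that of the one-dimensional form
\begin{equation}\label{NR}
\cN_\cR[\Pi,e]=\int_\cR W\,\Pi^2+\frac M3\big\langle J\Pi-e,\,L^{-1}(J\Pi-e)\big\rangle .
\end{equation}
In particular, $W\ge0$ implies that there is no ghost.

\section{The critical tension}\label{sec:crit}

\subsection{A bound valid for every ribbon}\label{sec:bound}

We evaluate (\ref{NR}) on $\Pi=1$, $e=0$. Let $\psi=L^{-1}J1$, and call $z_0,\omega_0$ the displacements obtained from it through (\ref{om}) and the definition of $\psi$. They obey (\ref{e1}) and (\ref{e3}), which now read
\begin{equation}\label{const}
\omega_0'=\kappa z_0+\tfrac32,\qquad z_0'=-\kappa\omega_0,\qquad z_0(\pm l)=r .
\end{equation}
The functions $a$ and $\beta$ have dropped out. For the plane vector $d=z_0n+\omega_0v$ these equations say that $d'=\frac32v$, so the arc is dilated and translated. The boundary conditions fix the translation uniquely:
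\begin{equation}\label{d}
d=\tfrac32X+(d_0,0),\qquad d_0=\frac r{\cos S}+\frac32Y_+\tan S .
\end{equation}
Using $\int_\cR X\cdot n=-2\cA$ and $\int_\cR\cos s=2Y_+$, we find
\begin{equation}\label{ints}
\omega_0(\pm l)=\pm\Big(r\tan S+\frac{3Y_+}{2\cos S}\Big),\qquad \int_\cR z_0=2Y_+d_0-3\cA .
\end{equation}

By (\ref{Q2}), $\cN_\cR[1,0]=\int_\cR\mathcal Q$, and we may use the expression (\ref{Q}). The first equation in (\ref{const}) gives
\[
\Lambda z_0+ra'\omega_0=r(a\omega_0)'-\tfrac32ra+\tfrac32z_0 .
\]
The second term on the right cancels the term $\frac34\Mft a$ in (\ref{Q}), and $a=1$ at the edges. Hence
\begin{equation}\label{N1}
\cN_\cR[1,0]=-\frac{\Mfs}2-\Mft\,l+\Mft\,\omega_0(l)+\frac M2\int_\cR z_0=\frac12\big(M_*^2-\Mfs\big),
\end{equation}
where the last equality follows from (\ref{ints}), with $M_*^2$ as in (\ref{main}). By Result 1, every ribbon with $\Mfs>M_*^2$ has a ghost, whatever $f_2$, $a$, $\beta$ and $B$ are.

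\subsection{Ribbons which attain the bound}\label{sec:attain}

Fix $l$, $f_1$ and $S$. We look for $a$ and $\beta$ such that the second term of (\ref{NR}) vanishes on the constant mode. The whole of (\ref{N1}) is then carried by $W$, and it remains to make $W$ non-negative.

The function $\omega_0$ is smooth and odd, and $\kappa(0)>0$. The integral $\int_0^l\kappa\,(\epsilon+\omega_0^2/r^2)^{-1}d\xi$ therefore decreases continuously from $\infty$ to $0$ as $\epsilon$ runs over $(0,\infty)$. We choose the $\epsilon$ for which it equals $S$, and define
\begin{equation}\label{design}
\varphi(\xi)=\int_0^\xi\frac{\kappa\,d\tilde\xi}{\epsilon+\omega_0^2/r^2},\qquad
\theta=\varphi-s,\qquad \beta=\tan\theta,\qquad a=\frac{z_0-\beta\omega_0}{r}.
\end{equation}
For $\xi\ge0$ both $\varphi$ and $s$ lie in $[0,S]$, so $|\theta|\le S$ and $\beta$ is smooth. The parities are the required ones, and $\beta=0$, $a=1$ at the edges. Moreover $\Delta=\varphi'/\cos^2\theta$ is positive in the open interval. Differentiating $a$ and using (\ref{const}), we get
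\begin{equation}\label{J1}
\alpha=-\Delta\,\omega_0,\qquad J1=\omega_0'-\kappa\beta\omega_0-r\kappa a-\tfrac32=0 .
\end{equation}
In particular $\alpha^2/\Delta=\Delta\,\omega_0^2$ is bounded.

Next we bound $a$ from below. By (\ref{design}), $ra\cos\theta=d\cdot(\cos\varphi,-\sin\varphi)$. For $\xi\ge0$ we have $Y\ge0$ and $\tan\varphi\le\tan S$. We also have $Z\ge-(Y_+-Y)\tan S$, because the slope of the arc does not exceed $\tan S$. Inserting (\ref{d}),
\begin{equation}\label{abound}
ra\cos\theta\ \ge\ \cos\varphi\,\Big(d_0+\frac32Z-\frac32Y\tan S\Big)\ \ge\ r\,\frac{\cos\varphi}{\cos S}\ \ge\ r .
\end{equation}
The same holds for $\xi\le0$ by symmetry. Thus $a\ge1/\cos\theta\ge1$, and
\begin{equation}
\frac{\alpha^2}{\Delta}=\frac{\kappa}{\cos^2\theta}\,\frac{\omega_0^2}{\epsilon+\omega_0^2/r^2}\le\frac{r^2\kappa}{\cos^2\theta}\le r^2\kappa a^2 .
\end{equation}

Write (\ref{W}) as $W=U-\frac12\Mfs f_2$. The last two inequalities show that $U\ge\Mft$. Since $J1=0$, equation (\ref{N1}) shows that $\int_\cR U=M_*^2/2$. So $f_2=2U/M_*^2$ is an admissible localizing function, and with this choice
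\begin{equation}
W=U\Big(1-\frac{\Mfs}{M_*^2}\Big)\qquad\text{on }\cR .
\end{equation}
This is non-negative whenever $\Mfs\le M_*^2$. The modulus $B$ has played no role. Together with section \ref{sec:bound} and appendix \ref{app:tv}, this proves our main result.

\medskip\noindent\textbf{Result 2.} \emph{Fix $M_5$, $M_6$, a half-width $l>0$, a profile $f_1$ and a tension $0<\lambda<2\pi\Msf$. If $\Mfs>M_*^2$, every ribbon has a tachyonic ghost. If $\Mfs\le M_*^2$, the ribbon (\ref{design}) with $f_2=2U/M_*^2$ has no ghost and no exponentially growing mode in any sector, whether it is rigid or elastic with any modulus $B$.}
\medskip

The condition defines a single critical tension. At fixed $l$ and $f_1$ we have $s=S\hat s(\xi)$, where $\hat s$ is independent of $S$ and $0\le\hat s\le1$ for $\xi\ge0$. Moreover
\[
\frac{Y_+}{\cos S}=\int_0^l\frac{\cos s}{\cos S}\,d\xi,\qquad
Y_+^2\tan S-\cA=2\int_0^l\!d\xi\int_0^\xi\!d\tilde\xi\ \frac{\cos s(\tilde\xi)}{\cos S}\,\sin\big(S-s(\xi)\big).
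\]
Both integrands are non-negative and non-decreasing in $S$. Hence $M_*^2$ increases strictly from $4\Mft l$ to infinity as $S$ goes from $0$ to $\pi/2$. Condition (\ref{main}) is therefore of the form $\lambda\ge\lambda_*$, with $\lambda_*<2\pi\Msf$ for all values of the parameters. The same formulae, together with $Y_+\le l$ and $\cA\ge0$, give
\begin{equation}
4\Mft\,l\ \le\ M_*^2-\frac{3\Mft}{2m_6}\tan S\ \le\ \frac{6\Mft\,l}{\cos S}+6\Msf\,l^2\tan S .
\end{equation}
It follows that $\lambda_*<\lambda_c$, and that $\lambda_*=\lambda_c-O(l)$ uniformly in the profile $f_1$. For example, a uniform tension gives a circular arc of radius $l/S$, and
\begin{equation}
M_*^2=\frac{3\Mft}{2m_6}\tan S+\frac{2\Mft\,l}{S}\,(3\tan S-S)+\frac{6\Msf\,l^2}{S^2}\,(\tan S-S).
\end{equation}

The couplings (\ref{design}) stay bounded as $l\to0$, since $|\beta|\le\tan S$ and $1\le a\le|d|/(r\cos S)$. Unlike $f_1$ and $f_2$, they therefore have vanishing integrated strength in the limit. These ribbons regularize the original Cascading DGP action, with the same $\lambda$ and $M_4$.

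\subsection{Minimal ribbons}\label{sec:min}

The constant mode need not be the most dangerous one. Suppose that $W\le-w<0$ on an open interval $I\subset\cR$, and consider functions $\Pi\in C_c^\infty(I)$.

If the ribbon is elastic, we can take $e=J\Pi$. The second term of (\ref{NR}) then vanishes, so $\cN_\cR\le-w\int\Pi^2$ on a space of infinite dimension.

If the ribbon is rigid and minimal, then $e=0$ and $J\Pi=-\Lambda\Pi$. The second term of (\ref{NR}) is now a compact form on $L^2(I)$, by the remark after (\ref{Lpos}). It is thus at most $\frac w2\int\Pi^2$ on a subspace of finite codimension, and the index is again infinite.

For a minimal ribbon, (\ref{W}) reduces to
\begin{equation}\label{Wmin}
W=\Mft+\frac{3\lambda}{16m_6^2}f_1-\frac{\Mfs}{2}f_2,\qquad
\int_\cR W=\frac{\Mfs}2\Big(\frac{\lambda}{\lambda_d}-1+4m_5l\Big).
\end{equation}
We have obtained the following.

\medskip\noindent\textbf{Result 3.} \emph{An elastic ribbon, or a rigid minimal one, is ghost-free if $W\ge0$ everywhere and has infinitely many tachyonic ghosts otherwise. For minimal ribbons the condition is}
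\begin{equation}\label{point}
\Mfs f_2(\xi)\le2\Mft+\frac{3\lambda}{8m_6^2}f_1(\xi)\qquad\text{\emph{for all }}\xi\in\cR .
\end{equation}
\emph{It can be met by some choice of $f_2$ if and only if $\lambda\ge\lambda_d(1-4m_5l)$.}
\medskip

For the last assertion, necessity follows by integrating (\ref{point}), and sufficiency by taking $f_2$ proportional to its right hand side. In particular, no minimal ribbon is ghost-free when $(1-4m_5l)\,m_6/m_5\ge3\pi/4$.

\subsection{Discussion}

The window $\lambda_c<\lambda<\lambda_d$ can now be described completely. A sufficiently thin minimal ribbon has a healthy constant mode, by (\ref{N1}), and a tower of ghosts which vary across its width. In appendix \ref{app:rates} we shrink such a ribbon at fixed shape and show that, for each $n$ and all small enough $l$,
\begin{equation}\label{rates}
\frac{C_0}{l}\le p_n^2\le\frac{C_n}{l},
\end{equation}
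with positive constants independent of $l$. The ghosts move to infinite mass as $l\to0$, so they do not appear if the thin limit is taken at fixed momentum. At finite $l$, however, their growth rates are parametrically smaller than the inverse thickness. Result 2 shows that they can be removed by changing the interior of the ribbon, while the ghost present for $\lambda<\lambda_*$ cannot.

The equations also explain why two thin limit calculations gave different answers. For $l\to0$, (\ref{N1}) becomes
\[
-\frac{\Mfs}{2}\Big[1-\frac32\frac{m_5}{m_6}\tan S\Big],
\]
which is the kinetic coefficient found in \cite{SK}, up to normalization. In this limit (\ref{d}) is a pure translation, and the normal bending $z_0=r\cos s/\cos S$ is peaked inside the ribbon. This is the behaviour on which the pillbox integration of \cite{SK} relies.

Consider instead a minimal ribbon with $B=0$, whose width is not held by any stress. Then (\ref{e2}) forces $\psi=0$, so the normal bending $z=r\Pi$ has no peak. The coefficient of the constant mode is just $\int_\cR W$, which by (\ref{Wmin}) tends to the one found in \cite{dRKT}. In this case $e=-\Lambda\Pi$, so the width changes by an amount $-2rS\,\Pi$ which remains finite as $l\to0$. The continuity assumption of \cite{SK} excludes such a motion. Each of the two coefficients is therefore correct for one kind of ribbon. Neither of them alone decides stability, which requires the whole form (\ref{NR}).

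\section{Conclusions}\label{sec:concl}

We reduced the scalar perturbations of a ribbon brane in the 6D Cascading DGP model to a master system which is exact in the thickness and in the momentum. From it we obtained the spectral representation of the exchange amplitude and the number of ghosts. The smallest tension for which a ghost-free ribbon exists is given by (\ref{main}), and it is attained by the explicit ribbons (\ref{design}). This establishes the value $\lambda_c$ of \cite{SK} as the thin limit of a sharp threshold. It also shows that for all $m_5$ and $m_6$, and at every thickness, there is a range of tensions with a stable realization of the model. The minimal ribbon does not provide this realization in the window $\lambda_c<\lambda<\lambda_d$ once it is sufficiently thin.

The results are linear, and they refer to a thin codimension-1 brane and to the class of actions (\ref{action}). The bound does not apply to other geometries, such as the closed shells and 6D media of \cite{KPR,dRHKT}. Whether the couplings (\ref{design}) can arise from a microscopic model of the defect, and whether stability persists at non-linear order, remain open questions.

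\appendix

\section{Tensor and vector perturbations}\label{app:tv}

For a transverse-traceless perturbation $H_{\mu\nu}$, equations (\ref{israel}) and (\ref{stress}) give $\Box_6H_{\mu\nu}=0$ in the bulk and
\begin{equation}
M\de_nH_{\mu\nu}+\Mft(aH_{\mu\nu}')'+q\,(\Mft+\Mfs f_2)H_{\mu\nu}=-2\tau^{TT}_{\mu\nu}
\end{equation}
on $\Gamma$. This is the problem of section \ref{sec:count} with $e=0$, without the term containing $L^{-1}$, and with $W$ replaced by the positive function $\Mft+\Mfs f_2$. Its Green's function $G_T$ has the representation (\ref{KL}) with no ghost terms. The complete amplitude is
\begin{equation}
2\Big[\langle\tau^{\mu\nu},G_T\,\tau_{\mu\nu}\rangle-\frac13\langle\tau,G_T\,\tau\rangle\Big]+\frac16\langle\tau,G_S\,\tau\rangle ,
\end{equation}
and its first part is a positive superposition of massive spin-2 exchanges.

In the vector sector we choose the gauge $h_{\mu\nu}=0$, $h_{\mu i}=A_{\mu i}$, with $\de^\mu A_{\mu i}=0$. The source $\tau_{\mu\nu}$ has no vector part. Dropping the 4D index, let $F=n^iv^j(\de_iA_j-\de_jA_i)$, which extends to the bulk as the 2D curl of $A_i$. The bulk equations give
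\[
qA_j=-\de_i(\de_iA_j-\de_jA_i),\qquad \Box_6F=0 ,
\]
and in particular $qA_v=-\de_nF$ on $\Gamma$. On the brane $k_{\perp\mu}=\frac12F_\mu$, $G_{\perp\mu}=-\frac12qA_{\mu v}$ and $T_{\perp\mu}=\frac12DqA_{\mu v}$. The mixed junction condition is thus $\Mft a\,qA_v+MF=0$, that is $\de_nF=2m_6F/a$. For a normalizable mode,
\begin{equation}
q\int_\Omega|F|^2=\int_\Omega|\nabla F|^2+\int_\Gamma\frac{2m_6}{a}\,|F|^2 .
\end{equation}
If $q\notin[0,\infty)$ this forces $F=0$, and hence $A_i=0$. There is no growing vector mode.

\section{Growth rates of the ghosts of a minimal ribbon}\label{app:rates}

Let $\lambda_c<\lambda<\lambda_d$. We consider minimal ribbons with $f_{1,2}=F_{1,2}(\xi/l)/l$ for fixed $F_{1,2}$. They are either rigid, or elastic with $B=\hat B(\xi/l)/l$ for fixed $\hat B$, which keeps the speed of the compression waves fixed. The domain $\Omega$ then scales with $l$.

In the variable $x=\xi/l$ the form (\ref{Lpos}) is independent of $l$, while
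\[
W\,d\xi=\big(\hat W(x)+l\Mft\big)dx,\qquad \Lambda\,d\xi=r\,ds+\tfrac32l\,dx ,
\]
with $\hat W$ independent of $l$. For $\Pi=\chi(x)$ it follows that
\begin{equation}\label{k0}
\cN_\cR[\Pi,0]=\cN_0[\chi]+O(l)\,\sup\chi^2 ,
\end{equation}
where $\cN_0$ is a fixed form, bounded in the supremum norm. By (\ref{Wmin}), $\int\hat W\,dx<0$. By (\ref{N1}), $\cN_0[1]>0$. We order the ghosts by increasing $p_n^2$. From section \ref{sec:count}, the number of ghosts with $p_n^2<p^2$ is the index of $\cE+p^2\cN$.

\subsection{The upper bound}

Since $\hat W$ is negative on an interval, the compactness argument of section \ref{sec:min} provides an $n$-dimensional space of smooth functions $\chi$, supported in that interval, on which $\cN_0$ is negative definite. Extend them linearly to smooth functions of bounded support on the domain with $l=1$, vanishing on $\Gamma$ outside the ribbon. Then rescale by $l$ and take $e=0$.

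The bulk term of $\cN$ is $O(l^2)$. The bulk term of $\cE$ is $O(1)$ and its brane term is $O(1/l)$. For small $l$ we therefore have $\cN\le-c\|\chi\|^2$ and $\cE\le C\|\chi\|^2/l$ on this space, with $c,C>0$ independent of $l$. Hence $\cE+p^2\cN$ has index at least $n$ for $p^2>C/cl$. This is the upper bound in (\ref{rates}).

\subsection{The lower bound}

Let $0<p^2\le C_0/l$. Minimizing $\cE+p^2\cN$ over $e$ replaces $L^{-1}$ by $(L+p^2M/B)^{-1}$ and removes $e$. For a rigid ribbon this step is absent. By (\ref{Lpos}),
\[
p^2\int_\cR\frac MB\,\psi^2\le\text{const}\cdot p^2l^2\,\langle\psi,L\psi\rangle ,
\]
so the replacement changes (\ref{k0}) only at order $l$.

For small $l$ the resulting form is thus uniformly bounded, and uniformly positive on constants. Write $\Pi=\Pi(0)+\Pi_1$ on $\cR$ and complete the square in $\Pi(0)$. The form is then bounded below by $-C'\sup_\cR\Pi_1^2$, where $C'$ is independent of $l$, and also of $C_0$ once $l$ is small enough. Since $\sup_\cR\Pi_1^2\le l\int_\cR\Pi'^2$, we obtain
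\[
\cE+p^2\cN\ \ge\ \big(\Mft-C'l\,p^2\big)\int_\cR\Pi'^2 .
\]
Choosing $C_0<\Mft/C'$ makes the right hand side non-negative. There is then no ghost with $p_n^2<C_0/l$, which completes the proof of (\ref{rates}).

\end{document}
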